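\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{\bf\normalsize A SHORT PROOF FOR LERAY'S PROBLEM IN A DISTORTED STRIP\\
WITH THE NAVIER-SLIP BOUNDARY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Pan and Yang solved Leray's problem in a planar distorted strip with friction
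coefficient $\alpha\in[0,\infty]$ and flux $\Phi$, assuming only that
$\alpha\Phi/(1+\alpha)$ is small. We give a short proof of their results on existence,
uniqueness, regularity and decay, with all constants independent of $\alpha$. When the
convective term is written in rotational form, the boundary layer of the flux carrier sees
only the normal velocity, and Hardy's inequality applies at once. A single energy inequality,
in which the pressure does not appear, then gives both uniqueness and exponential decay.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the steady Navier--Stokes system
\begin{equation}\label{NS}
u\cdot\na u+\na p-\Delta u=0,\qquad \na\cdot u=0\qquad\text{in }\mS\subset\R^2,
\end{equation}
together with Navier's boundary condition
\begin{equation}\label{BC}
u\cdot n=0,\qquad 2(\bS u\,n)_{\rm tan}+\alpha u_{\rm tan}=0\qquad\text{on }\p\mS .
\end{equation}
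The symbol $\bS u$ stands for the symmetric part of $\na u$, $n$ for the outward unit normal,
and ``tan'' for the tangential part. The friction coefficient $\alpha$ ranges over
$[0,\infty]$. For $\alpha=\infty$, \eqref{BC} is read as $u=0$.

The smooth connected domain $\mS$ consists of a bounded junction $\mS_0$ and two straight
outlets
\[
\mS_R=\{x_1>0,\ 0<x_2<1\},\qquad \mS_L=\{y_1<0,\ 0<y_2<c_0\},
\]
where $x$ and $y$ are two positively oriented Cartesian coordinate systems. Its boundary
is made of a lower wall $\Gamma_-$, which contains the sides $x_2=0$ and $y_2=0$ of the
outlets, an upper wall $\Gamma_+$, and finitely many closed curves bounding obstacles in
$\mS_0$. This is the setting of Li, Pan and Yang \cite{LPY}, whose two main theorems we
prove again.

\subsection*{Notations}

Constants $C,c$ depend only on $\mS$, and subscripts indicate any further dependence.
\emph{No constant depends on $\alpha$.} We put $\na^\perp=(\p_2,-\p_1)$, use the Hilbert norm
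on $H^1$, and fix a smooth function $h:\R\to[0,1]$ with $h=0$ on $(-\infty,0]$ and $h=1$ on
$[1,\infty)$. Computations in the outlets are written for $\mS_R$; those for $\mS_L$ are the same.

Let $\rho$ equal $x_1$ in $\mS_R$, $-y_1$ in $\mS_L$, and $0$ in $\mS_0$, and let
$\mS_\zeta=\{\rho<\zeta\}$ for $\zeta>0$. We divide $\mS$ into the \emph{cells}
\[
Q_0=\mS_1,\qquad Q_j=\mS_R\cap\{j<\rho<j+1\},\qquad Q_{-j}=\mS_L\cap\{j<\rho<j+1\}\qquad(j\ge1).
\]
Up to congruence there are at most three of them.

Let $\Omega$ be a union of consecutive cells. A vector field $w$ on $\Omega$ is
\emph{admissible} if it is $H^1$ on bounded parts of $\Omega$, is solenoidal, and satisfies
$w\cdot n=0$ on $\p\mS\cap\p\Omega$ (and $w=0$ there if $\alpha=\infty$). Its \emph{flux}
$\int_0^1w_1\,dx_2$ is then the same through all cross sections of the outlets in $\Omega$.
Let $V$ be the space of admissible fields in $H^1(\mS)$, and $V_c$ the subspace of those with
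bounded support. Fields in $V$ have zero flux, since they are square integrable.

\subsection{The generalized Leray's problem}

Fix $\Phi\ge0$. The Poiseuille flow with flux $\Phi$ in a channel of width $\ell$ has the profile
\[
P(t)=\frac{6\Phi}{\ell^2(6+\alpha\ell)}\big[\alpha t(\ell-t)+\ell\big],\qquad 0\le t\le\ell,
\]
understood as a limit if $\alpha=\infty$. Let $U$ be the axial field on $\mS_L\cup\mS_R$ with
this profile, where $\ell=c_0$ and $\ell=1$ respectively. It satisfies \eqref{BC}, and
\begin{equation}\label{P}
0\le P\le C\Phi,\qquad |P'|+|P''|\le C\beta,\qquad\text{where }\
\beta:=\frac{\alpha\Phi}{1+\alpha}\le\Phi .
\end{equation}
Leray's problem asks for a solution of \eqref{NS}--\eqref{BC} with flux $\Phi$ that tends to
$U$ in both outlets. To state it weakly, set
\[
\mD(u,\vp)=2\int_\mS\bS u:\bS\vp\,dx+\alpha\int_{\p\mS}u\cdot\vp\,dS,
\]
omitting the boundary term when $\alpha=\infty$. By Green's formula, a smooth solenoidal
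field $b$ satisfying \eqref{BC} obeys
\begin{equation}\label{Green}
\mD(b,\vp)=-\int_\mS\Delta b\cdot\vp\,dx,\qquad \vp\in V_c .
\end{equation}

\begin{definition}
A \emph{flow} is an admissible field $u$ on $\mS$ such that
\begin{equation}\label{weak}
\mD(u,\vp)+\int_\mS(u\cdot\na u)\cdot\vp\,dx=0\qquad\text{for all }\vp\in V_c .
\end{equation}
A \emph{weak solution} of Leray's problem is a flow with flux $\Phi$ such that
$u-U\in H^1(\mS_L\cup\mS_R)$.
\end{definition}

\begin{remark}
Testing only with smooth $\vp$, as in \cite{LPY}, gives the same notion. Indeed, $\vp\in V_c$ has a
stream function in $H^2$, with bounded support, that is constant on each boundary component.
After we subtract a smooth function that is constant near each component, this stream function
lies in $H^2\cap H^1_0$, and in $H_0^2$ if $\alpha=\infty$. Smooth functions are dense in both
spaces; for the first, flatten the boundary, reflect oddly and mollify.
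\end{remark}

\subsection{Main results}

The first theorem concerns existence and uniqueness.

\begin{theorem}\label{T1}
There is $C_0>0$, depending only on $\mS$, such that the following holds for all
$\alpha\in[0,\infty]$.
\begin{itemize}
\item[(i)] If $\alpha\Phi/(1+\alpha)\le C_0$, then Leray's problem has a weak solution $u$, with a
pressure $p\in L^2_{\rm loc}(\overline\mS)$. Every weak solution satisfies
\begin{equation}\label{est}
\|u\|_{H^1(\mS_0)}+\|u-U\|_{H^1(\mS_L\cup\mS_R)}\le C\Phi e^{C\Phi}.
\end{equation}
\item[(ii)] If $\Phi\le C_0$, then $u$ coincides with every flow $\tilde u$ of flux $\Phi$ for which
\begin{equation}\label{growth}
\liminf_{\zeta\to\infty}\zeta^{-3/2}\|\na\tilde u\|_{L^2(\mS_\zeta)}=0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{LPY} the bound is printed as $\Phi e^{C\Phi}$. For $\Phi\ge1$ the constant in front can be
absorbed into the exponent. As $\Phi\to0$ it cannot be dropped, as the following example shows.

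Remove from $\R\times(0,1)$ an obstacle lying in $\{x_1\le0\}$ whose boundary contains
$\{0\}\times[\lambda,1-\lambda]$. The flux condition forces
$\|u_1(0,\cdot)\|_{L^2}\ge\Phi/\sqrt{2\lambda}$. By \eqref{est} there is $\tau>0$ such that
$\|u_1(\tau,\cdot)\|_{L^2}\ge\Phi/(2\sqrt\lambda)$ for all small $\Phi$. If the right outlet is
taken to begin at $x_1=\tau$, and $\lambda$ is small, the trace theorem gives
$\|u-U\|_{H^1(\mS_R)}\ge2\Phi$ for all small $\Phi$.
\end{remark}

The second theorem concerns regularity and decay.

\begin{theorem}\label{T2}
Let $\alpha\Phi/(1+\alpha)\le C_0$ and let $u$ be a weak solution. Then
$u\in C^\infty(\overline\mS)$, and there is $\sigma_\Phi>0$ such that for every $m\ge0$
\begin{gather}
\|u\|_{H^m(\mS_0)}+\|u-U\|_{H^m(\mS_L\cup\mS_R)}\le C_{\Phi,m},\label{Hm}\\
|\na^m(u-U)|\le C_{\Phi,m}\,e^{-\sigma_\Phi\rho}\qquad\text{in }\mS_L\cup\mS_R.\label{decay}
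\end{gather}
\end{theorem}

\subsection{The role of the friction coefficient}

The energy estimates use two facts about $\alpha$. The friction term has a good sign, so it can
be discarded. The shear of the Poiseuille flow is of size $\beta$, so it is $\beta$, and not $\Phi$,
that must be small for existence and decay. In particular, every flux is allowed when $\alpha=0$.
The higher-order estimates use one more fact: the friction term is unchanged when the boundary
slides along itself.

\subsection{Difficulties, outline of the proof and related works}

\subsubsection*{Difficulties and how they are removed}

\begin{itemize}
\item[(i)] \emph{The convective term.} One looks for $u=a+v$, with $a=\na^\perp A$ carrying the flux
and $v\in V$, and needs $\int(v\cdot\na a)\cdot v$ to be small. The obstacle is that only the
normal component of $v$ vanishes on the wall. In \cite{LPY}, $\na a$ is computed in a moving
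frame, the result is integrated by parts in both curvilinear variables, and terms on the
interfaces between junction and outlets are shown to cancel. We use instead the identity
\[
\int_\mS(v\cdot\na a)\cdot v\,dx=\int_\mS\omega\,v\cdot\na A\,dx,\qquad\omega=\p_1v_2-\p_2v_1 .
\]
Where $A$ is a function of the distance to the wall, $v\cdot\na A$ contains only the normal
component. Neither the curvature nor the second derivatives of the boundary layer enter.

\item[(ii)] \emph{The inequalities of Poincar\'e and Korn.} In \cite{LPY} these are established
separately on long truncated strips, through Payne's identity, a boundary identity and a
contradiction argument. We apply the textbook Korn inequality to one cell at a time. This gives
both inequalities together, with no terms on the end sections.

\item[(iii)] \emph{The pressure.} Uniqueness and decay are proved in \cite{LPY} by two separate
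arguments, each of which estimates the pressure by solving a divergence equation. We cut off the
stream function, so that the test field stays solenoidal. Both results then follow from one
inequality between cell energies.
\end{itemize}

\subsubsection*{Outline of the proof}

The identity in (i) yields a coercivity estimate, and Galerkin's method yields a solution.
Proposition \ref{SV} bounds the energy of the difference of two flows in a chain of cells by
its energy in the two adjacent cells. Applied to $u$ and $\tilde u$ it gives uniqueness, and
applied to $U$ and $u$ it gives decay. For regularity we differentiate along the boundary, which
reduces the question to the Dirichlet problem.

\subsubsection*{Some related works}

For the no-slip condition, Leray's problem with small flux was solved by Amick \cite{Am} and by
Ladyzhenskaya and Solonnikov \cite{LS}; see \cite[Chapter XIII]{Ga}, and \cite{GGKRS} for recent
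work on large flux. Mucha \cite{Mu1,Mu2} treated total slip and arbitrary flux under a geometric
restriction. The papers closest to this one are \cite{LPY} and the independent works of Sha, Wang
and Xie on channels between two graphs. The latter cover $\alpha=0$ with arbitrary flux and the
uniqueness class \eqref{growth} \cite{SWX1}, and $\alpha>0$ with convergence to $U$ for small flux
\cite{SWX2}. For three-dimensional pipes see \cite{LPY3,LW}.

The tools we use are known, and our contribution is the shorter route through them.
Our flux carrier has the same design as those of \cite{LPY,SWX1}: a logarithmic layer of Hopf's type
\cite{Ho}, joined slowly to the far field. The use of Hardy's inequality for the normal component
is also taken from \cite{LPY,SWX1,SWX2}. The rotational form of the convective term is classical,
and the vorticity has been used for slip problems by Mucha \cite{Mu1} and Konieczny \cite{Ko}.
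Proposition \ref{SV} is a discrete version of the Saint-Venant estimates of \cite{HW,LS}; Horgan
\cite{Hor} derived such estimates from the stream function. Lemma \ref{Reg} uses Nirenberg's
method of translations \cite{Ni}. Second-order estimates that are uniform in the friction
coefficient appear in \cite{AACG,LH}.

Section \ref{S2} collects the tools. Theorem \ref{T1} is proved in Section \ref{S3}, and
Theorem \ref{T2} in Section \ref{S4}.

\section{Preliminary}\label{S2}

\subsection{Hardy's inequality near the boundary}

Let $d(x)=\operatorname{dist}(x,\p\mS)$. The boundary is smooth, and straight outside a compact set.
Hence, for some $\delta>0$, the map $(z,t)\mapsto z-tn(z)$ is a diffeomorphism from
$\p\mS\times[0,\delta]$ onto $\{x\in\overline\mS:d\le\delta\}$, with Jacobian between $1/2$ and $2$.
In this collar $d=t$, and all derivatives of $d$ are bounded. Let $N$ be the part of the collar
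along $\Gamma_-$.

\begin{lemma}\label{Hardy}
For $v\in V$ we have $\|d^{-1}\,v\cdot\na d\|_{L^2(N)}\le4\|\na v\|_{L^2(N)}$.
\end{lemma}

\begin{proof}
On the normal segment issuing from $z$, the vector $\na d=-n(z)$ is constant. So for almost every $z$
the function $g(t)=(v\cdot\na d)(z-tn(z))$ satisfies $g(0)=0$ and $|g'|\le|\na v|$. Integrate Hardy's
inequality $\int_0^\delta g^2t^{-2}\,dt\le4\int_0^\delta|g'|^2\,dt$ over $z\in\Gamma_-$.
\end{proof}

\subsection{The inequalities of Poincar\'e and Korn}

We recall the classical Korn inequality \cite{KO}. If $Q$ is a bounded Lipschitz domain and
$w\in H^1(Q)$, there is a rigid motion $r=(b_1-b_3x_2,\,b_2+b_3x_1)$ with
$\|w-r\|_{H^1(Q)}\le C_Q\|\bS w\|_{L^2(Q)}$.

\begin{lemma}\label{Korn}
There is $\kappa>0$ such that, for every $j$ and every admissible $w$ on $Q_j$ with zero flux,
\[
\kappa\|w\|^2_{H^1(Q_j)}\le2\|\bS w\|^2_{L^2(Q_j)} .
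\]
In particular, $\mD(v,v)\ge\kappa\|v\|_{H^1(\mS)}^2$ for $v\in V$.
\end{lemma}

\begin{proof}
Say $j\ge0$, so that $Q_j$ contains $R=(j,j+1)\times(0,1)$. The seminorm
\[
[w]=\int_j^{j+1}|w_2(x_1,0)|\,dx_1+\Big|\int_Rw_1\,dx\Big|
\]
is continuous on $H^1(Q_j)$ and vanishes on the given $w$. It is a norm on the three-dimensional
space of rigid motions. With $r$ as above, therefore,
\[
\|r\|_{H^1}\le C[r]=C[r-w]\le C\|r-w\|_{H^1}\le C\|\bS w\|_{L^2}.
\]
The constant is uniform in $j$ because there are at most three shapes of cell.
\end{proof}

\subsection{Further lemmas}

Let $k<l$ be nonzero integers and $\Omega_{k,l}=Q_k\cup\dots\cup Q_l$. Let $\eta$ be the smooth
function that equals $1$ on $Q_j$ for $k<j<l$, vanishes outside $\Omega_{k,l}$, and is a translate
of $h$ or $1-h$ in the axial variable on the end cells $Q_k$ and $Q_l$.

\begin{lemma}\label{cut}
Let $w$ be admissible on $\Omega_{k,l}$ with zero flux. There is $w^\eta\in V_c$ that equals $\eta w$
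outside the end cells and on $\p\mS$, and satisfies $\|w^\eta\|_{H^1(Q_j)}\le C\|w\|_{H^1(Q_j)}$ for
$j=k,l$. Consequently $V_c$ is dense in $V$.
\end{lemma}

\begin{proof}
In an end cell put $\psi=\int_0^{x_2}w_1(x_1,t)\,dt$. Then $\na^\perp\psi=w$ and
$\|\psi\|_{H^1}\le C\|w\|_{L^2}$. Since the flux is zero, $\psi$ vanishes on both walls. Take
$w^\eta=\na^\perp(\eta\psi)=\eta w+\psi\na^\perp\eta$ in the end cells and $w^\eta=\eta w$ elsewhere.
For the density statement let $l=-k\to\infty$.
\end{proof}

The next three results are standard.

\begin{lemma}[Brouwer; {\cite[Lemma IX.3.1]{Ga}}]\label{Br}
If $T:\R^m\to\R^m$ is continuous and $T(\xi)\cdot\xi\ge0$ for $|\xi|=r>0$, then $T$ has a zero in
$\{|\xi|\le r\}$.
\end{lemma}

\begin{lemma}[de Rham, Ne\v cas; {\cite[Chapter I, \S1]{Te}}]\label{dR}
Let $Q$ be a bounded Lipschitz domain. If $g\in H^{-1}(Q)$ vanishes on all solenoidal fields in
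$C_c^\infty(Q)$, then $g=\na p$ for some $p$ with $\|p\|_{L^2(Q)}\le C_Q\|g\|_{H^{-1}(Q)}$.
\end{lemma}

\begin{lemma}[Dirichlet problem for the Stokes system]\label{Dir}
Let $m\ge1$ and $g\in H^{m-1}(\mS)$. Let $v\in H^1(\mS)$ be solenoidal, with trace in
$H^{m+1/2}(\p\mS)$, and suppose that $\int\na v:\na\vp=\int g\cdot\vp$ for all solenoidal
$\vp\in C_c^\infty(\mS)$. Then
\[
\|v\|_{H^{m+1}(\mS)}\le C_m\big(\|g\|_{H^{m-1}(\mS)}+\|v\|_{H^{m+1/2}(\p\mS)}+\|v\|_{H^1(\mS)}\big).
\]
\end{lemma}

This is Cattabriga's local estimate \cite[Sections IV.4 and IV.5]{Ga}, applied to each cell inside the
union of that cell with its two neighbours, then squared and summed. The local pressure is bounded by
Lemma \ref{dR}. Lemma \ref{Dir} is used only for Theorem \ref{T2}.

\section{Existence and uniqueness}\label{S3}

\subsection{The flux carrier}

\begin{proposition}\label{carrier}
For $0<\ve\le1$ there is a smooth solenoidal field $a$ on $\overline\mS$ such that:
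\begin{itemize}
\item[(i)] $a$ satisfies \eqref{BC}, $a=U$ where $\rho\ge1/\ve$, and
$|\na^ma|\le C_m\Phi e^{(m+1)/\ve}$ for $m\ge0$;
\item[(ii)] for all $v\in V$, and with $C_1$ depending only on $\mS$,
\[
\Big|\int_\mS(v\cdot\na a)\cdot v\,dx\Big|\le C_1(\ve\Phi+\beta)\|v\|^2_{H^1(\mS)} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Psi=\int_0^{x_2}P(t)\,dt$ be the stream function of $U$ in $\mS_R$, and likewise in $\mS_L$. Put
\[
A_0=\begin{cases}\Phi\,h\big(1+\ve\log(d/\delta)\big)&\text{in }N,\\
\Phi&\text{elsewhere,}\end{cases}
\qquad\chi=h(\ve\rho),
\]
and define
\[
A=(1-\chi)A_0+\chi\Psi,\qquad a=\na^\perp A .
\]
Both $A_0$ and $\Psi$ take values in $[0,\Phi]$, and they agree on the walls of the outlets. Also
$|\na\chi|\le C\ve$, and $\chi=0$ in $\mS_0$.

(i) The function $A_0$ is smooth, and $\na A_0$ is supported in the part of $N$ where
$d\ge\delta e^{-1/\ve}$. This gives the bounds on $\na^ma$. It also shows that $a=0$ near the
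boundary of $\mS$ in the junction, and that near the walls of $\mS_R$
\[
a_1=\chi P,\qquad a_2=-(\Psi-A_0)\,\p_1\chi .
\]
On these walls $a_2=0$, so that $a=\chi U$ and $2(\bS a)_{12}=\chi P'=2\chi(\bS U)_{12}$. Thus $a$
inherits \eqref{BC} from $U$. Finally, $\chi=1$ where $\rho\ge1/\ve$.

(ii) Let $\omega=\p_1v_2-\p_2v_1$, so that $v\cdot\na v=\frac12\na|v|^2+\omega\,(-v_2,v_1)$. Both $v$
and $a$ are solenoidal and tangent to $\p\mS$. Hence
\begin{equation}\label{Lamb}
\int_\mS(v\cdot\na a)\cdot v\,dx=-\int_\mS(v\cdot\na v)\cdot a\,dx=\int_\mS\omega\,v\cdot\na A\,dx .
\end{equation}
We insert
\[
\na A=(1-\chi)\na A_0+(\Psi-A_0)\na\chi+\chi\na\Psi .
\]
The first term lives in $N$, where $|v\cdot\na A_0|\le C\ve\Phi\,d^{-1}|v\cdot\na d|$. The second is
at most $C\ve\Phi$ in size. By Lemma \ref{Hardy}, together they contribute at most
$C\ve\Phi\|v\|_{H^1}^2$ to \eqref{Lamb}.

For the third term, note that $\na\cdot v=0$ implies
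$\omega v_2=\frac12\p_1(v_2^2-v_1^2)-\p_2(v_1v_2)$. Since $v_2=0$ on the walls of $\mS_R$ and $\chi=0$
at $x_1=0$,
\[
\int_{\mS_R}\chi P\,\omega v_2\,dx
=\int_{\mS_R}\Big(\tfrac12P\,\p_1\chi\,(v_1^2-v_2^2)+\chi P'v_1v_2\Big)dx .
\]
By \eqref{P} this is at most $C(\ve\Phi+\beta)\|v\|_{L^2}^2$ in absolute value. The same holds in $\mS_L$.
\end{proof}

\subsection{Existence}\label{exist}

We prove Theorem \ref{T1}(i). Take $C_0\le\kappa/(4C_1)$, assume $\beta\le C_0$, and fix
\[
\ve=\frac{\min\{1,\kappa/(4C_1)\}}{1+\Phi},\qquad\text{so that}\qquad
C_1(\ve\Phi+\beta)\le\frac\kappa2,\qquad e^{1/\ve}\le Ce^{C\Phi}.
\]
Put
\[
f=\Delta a-a\cdot\na a-\chi\Delta U,\qquad F(v)=v\otimes v+a\otimes v+v\otimes a .
\]
Both $f$ and $a-U$ vanish where $\rho\ge1/\ve$, and $|\mS_{1/\ve}|\le C/\ve$. Proposition
\ref{carrier}(i) therefore gives
\begin{equation}\label{data}
\|f\|_{L^2(\mS)}+\|a\|_{H^1(\mS_0)}+\|a-U\|_{H^1(\mS_L\cup\mS_R)}\le C\Phi e^{C\Phi}.
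\end{equation}
The field $\chi\Delta U$ is axial and constant on each cross section, so it is orthogonal to every
$\vp\in V_c$. By \eqref{Green} and the density of $V_c$ in $V$, a field $u=a+v$ is thus a weak
solution if and only if $v\in V$ and
\begin{equation}\label{veq}
\mathcal R(v,\vp):=\mD(v,\vp)-\int_\mS\big(F(v):\na\vp+f\cdot\vp\big)dx=0\qquad\text{for all }\vp\in V .
\end{equation}
For every $v\in V$, integration by parts gives $\int F(v):\na v=-\int(v\cdot\na a)\cdot v$. Hence, by
Lemma \ref{Korn} and Proposition \ref{carrier}(ii),
\begin{equation}\label{coercive}
\mathcal R(v,v)\ge\frac\kappa2\|v\|_{H^1}^2-\|f\|_{L^2}\|v\|_{H^1}.
\end{equation}
So every solution of \eqref{veq} has $\|v\|_{H^1}\le2\|f\|_{L^2}/\kappa$. Together with \eqref{data},
this proves \eqref{est}.

To construct a solution, choose increasing finite-dimensional subspaces $V_m\subset V$ with dense
union. By \eqref{coercive} and Lemma \ref{Br}, there are $v_m\in V_m$, bounded in $H^1$, such that
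$\mathcal R(v_m,\cdot)=0$ on $V_m$. A subsequence converges to some $v$ weakly in $V$, and strongly
in $L^2$ of each cell. Then $F(v_m)$ is bounded in $L^2(\mS)$, because $H^1\subset L^4$, and tends to
$F(v)$ in $L^1$ of each cell. So $F(v_m)\rightharpoonup F(v)$ in $L^2(\mS)$, and $v$ solves \eqref{veq}.
The pressure is obtained from Lemma \ref{dR}, applied to $\Delta u-u\cdot\na u$ on each $\mS_\zeta$.
\qed

\subsection{Uniqueness}

\subsubsection{The energy inequality}

\begin{proposition}\label{SV}
There is $\mu>0$, depending only on $\mS$, with the following property. Let $k<l$ be nonzero
integers. Let $u,\tilde u$ be admissible on $\Omega_{k,l}$, have the same flux, and satisfy
\eqref{weak} for all $\vp\in V_c$ that vanish outside $\Omega_{k,l}$. Suppose that
$\|\na u\|_{L^2(Q_j)}\le\mu$ for $k<j<l$. Then the energies $E_j=\|\tilde u-u\|_{H^1(Q_j)}^2$ satisfy
\begin{equation}\label{sv}
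\sum_{k<j<l}E_j\le C\sum_{j\in\{k,l\}}\big(1+\|u\|_{H^1(Q_j)}+E_j^{1/2}\big)E_j .
\end{equation}
\end{proposition}

\begin{proof}
Let $w=\tilde u-u$. Subtract the two equations and test with the field $w^\eta$ of Lemma \ref{cut}:
\[
\mD(w,w^\eta)+\int_\mS(\tilde u\cdot\na w+w\cdot\na u)\cdot w^\eta\,dx=0 .
\]
The friction term, if present, equals $\alpha\int_{\p\mS}\eta|w|^2\ge0$. Moreover
$\int(\tilde u\cdot\na w)\cdot\eta w=-\frac12\int|w|^2\,\tilde u\cdot\na\eta$. Therefore
\begin{multline*}
\sum_{k<j<l}\int_{Q_j}\big(2|\bS w|^2+(w\cdot\na u)\cdot w\big)dx\\
\le\int_{Q_k\cup Q_l}\Big(\tfrac12|w|^2\,\tilde u\cdot\na\eta-2\bS w:\bS w^\eta
-(\tilde u\cdot\na w)\cdot(w^\eta-\eta w)-(w\cdot\na u)\cdot w^\eta\Big)dx .
\end{multline*}
We now use H\"older's inequality and $H^1(Q_j)\subset L^4(Q_j)$. By Lemma \ref{Korn}, the $j$-th term on
the left is at least $(\kappa-C\mu)E_j$, hence at least $\kappa E_j/2$ for small $\mu$. By Lemma
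\ref{cut}, an end cell $Q_j$ contributes at most
$C(1+\|u\|_{H^1(Q_j)}+\|\tilde u\|_{H^1(Q_j)})E_j$ to the right side. Since $\tilde u=u+w$,
\eqref{sv} follows.
\end{proof}

\subsubsection{End of the proof}

We prove Theorem \ref{T1}(ii). Let $\Phi\le C_0$. By \eqref{P} and \eqref{est}, after decreasing $C_0$
we have $\|u\|_{H^1(Q_j)}\le\mu$ for all $j$. Put $Y_m=\sum_{|j|\le m}E_j$ and $b_m=Y_{m+1}-Y_m$.
Proposition \ref{SV} with $l=-k=m+1$ gives
\[
Y_m\le C\big(b_m+b_m^{3/2}\big),\qquad m\ge0 .
\]
Suppose that $Y_{m_0}>0$ for some $m_0$. For $m\ge m_0$ the numbers $b_m$ are then bounded away from
zero. Thus $b_m\ge\theta Y_m^{2/3}$ for some $\theta>0$ independent of $m$, and
\[
Y_{m+1}^{1/3}-Y_m^{1/3}\ \ge\ \inf_{t\ge Y_{m_0}^{1/3}}\big[(t^3+\theta t^2)^{1/3}-t\big]\ >\ 0 .
\]
The infimum is positive because the bracket is positive, continuous, and tends to $\theta/3$. Hence
$\liminf m^{-3}Y_m>0$. On the other hand, Lemma \ref{Korn} gives
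\[
Y_m\le C\|\na(\tilde u-u)\|_{L^2(\mS_{m+1})}^2\le C\|\na\tilde u\|^2_{L^2(\mS_{m+1})}+C(m+1).
\]
This contradicts \eqref{growth}. So every $Y_m$ vanishes, and $\tilde u=u$. \qed

\section{Decay and regularity}\label{S4}

In this section $\beta\le C_0$, and $u=a+v$ is a weak solution, written as in Section \ref{exist}.

\subsection{Decay of the energy}

\begin{proposition}\label{H1decay}
There is $\gamma_\Phi>0$ such that $\|u-U\|_{H^1(Q_j)}\le C_\Phi e^{-\gamma_\Phi|j|}$ for $j\ne0$.
\end{proposition}

\begin{proof}
By \eqref{Green}, $U$ satisfies \eqref{weak} for test fields supported in an outlet, since these have
zero flux. By \eqref{P}, after decreasing $C_0$ we have $\|\na U\|_{L^2(Q_j)}\le C\beta\le\mu$. So
Proposition \ref{SV} applies to the pair $(U,u)$ whenever $1\le k<l$.

By \eqref{est}, the tails $T_k=\sum_{j\ge k}E_j$ are at most $C_\Phi$, and $E_l\to0$. Letting $l\to\infty$
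in \eqref{sv}, we find $T_{k+1}\le K(T_k-T_{k+1})$ with $K$ depending only on $\Phi$ and $\mS$. That is,
$T_{k+1}\le\frac K{K+1}T_k$. The left outlet is treated in the same way.
\end{proof}

\subsection{Higher-order estimates}

\subsubsection{A linear estimate uniform in the friction coefficient}

Write $J\vp=(\vp,\na\vp)\in\R^6$, and let $B$ be the constant matrix for which
$2\bS v:\bS\vp=BJv\cdot J\vp$. The Sobolev spaces on $\mS$ have their usual extension, trace and
interpolation properties, because $\p\mS$ is straight outside a compact set.

\begin{lemma}\label{Reg}
Let $s\ge0$ and $G\in H^s(\mS;\R^6)$. If $v\in V$ and $\mD(v,\vp)=\int_\mS G\cdot J\vp\,dx$ for all
$\vp\in V$, then $\|v\|_{H^{s+1}(\mS)}\le C_s\|G\|_{H^s(\mS)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{Korn} and the Lax--Milgram theorem, $G\mapsto v$ is a well-defined linear map, and the
estimate holds for $s=0$. By interpolation it suffices to treat integer $s$. Assume the estimate for
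$s=m$, and let $G\in H^{m+1}$. In view of Lemma \ref{Dir}, we only have to show that
\begin{equation}\label{trace}
\|v\|_{H^{m+3/2}(\p\mS)}\le C_m\|G\|_{H^{m+1}}.
\end{equation}
The trace is zero if $\alpha=\infty$, so let $\alpha<\infty$.

The field $Z=\na^\perp\big(d\,h(2-2d/\delta)\big)$ is smooth and solenoidal, has bounded derivatives,
and is a unit tangent on $\p\mS$. Its flow $X_t$ therefore preserves $\mS$ and area, and shifts each
boundary component by arc length $t$. The pull-backs
\[
\tau_t\vp=(DX_t)^{-1}\,\vp\circ X_t
\]
form a group acting on $V$. On $\p\mS$ they send $gZ$ to $(g\circ X_t)Z$, whence
\begin{equation}\label{inv}
\int_{\p\mS}\tau_tv\cdot\vp\,dS=\int_{\p\mS}v\cdot\tau_{-t}\vp\,dS .
\end{equation}
By the chain rule, $J\tau_t\vp=M_t\,(J\vp)\circ X_t$ for a smooth matrix function $M_t$, and
$M_t=I+O(t)$ in every $C^k$ norm as $t\to0$. Replacing $\vp$ by $\tau_{-t}\vp$ gives
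$(J\tau_{-t}\vp)\circ X_t=M_t^{-1}J\vp$. Now use \eqref{inv}, test the equation with $\tau_{-t}\vp$, and
change variables:
\[
\alpha\int_{\p\mS}\tau_tv\cdot\vp\,dS=\int_\mS(G-BJv)\cdot J\tau_{-t}\vp\,dx
=\int_\mS M_t^{-T}\big[(G-BJv)\circ X_t\big]\cdot J\vp\,dx .
\]
Adding $2\int\bS\tau_tv:\bS\vp$, we obtain $\mD(\tau_tv,\vp)=\int G_t\cdot J\vp$, where
\[
G_t=M_t^{-T}\,G\circ X_t+(BM_t-M_t^{-T}B)\,(Jv)\circ X_t .
\]
This expression does not contain $\alpha$. Using the induction hypothesis first for $\tau_tv-v$ and then
for $v$, we get for small $t$
\[
\|\tau_tv-v\|_{H^{m+1}}\le C_m\|G_t-G\|_{H^m}
\le C_m|t|\big(\|G\|_{H^{m+1}}+\|v\|_{H^{m+1}}\big)\le C_m|t|\,\|G\|_{H^{m+1}}.
\]
Write $v=gZ$ on $\p\mS$ and take traces. Then $g$ and its difference quotients $(g\circ X_t-g)/t$ are
bounded in $H^{m+1/2}(\p\mS)$ by $C_m\|G\|_{H^{m+1}}$. This proves \eqref{trace}.
\end{proof}

\subsubsection{Proof of Theorem \ref{T2}}

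By \eqref{veq}, Lemma \ref{Reg} applies to $v$ with $G=(f,F(v))$. All derivatives of $a$ and $f$ are
bounded independently of $\alpha$, and $f$ is supported where $\rho\le1/\ve$. Since $v\in H^1$, we have
$v\otimes v\in W^{1,4/3}\subset H^{1/2}$. So $G\in H^{1/2}$, and $v\in H^{3/2}$. For $s>1$ the space
$H^s(\mS)$ is an algebra, so $v\in H^s$ implies $G\in H^s$ and then $v\in H^{s+1}$. Each step comes with
a bound independent of $\alpha$. Thus $\|v\|_{H^m(\mS)}\le C_{\Phi,m}$ for all $m$, which gives
smoothness and \eqref{Hm}.

Finally, Sobolev's inequality and interpolation on the rectangle $Q_j$, $j\neq0$, give
\[
\|\na^m(u-U)\|_{L^\infty(Q_j)}\le C_m\|u-U\|_{H^{m+2}(Q_j)}
\le C_m\|u-U\|_{L^2(Q_j)}^{1/2}\|u-U\|_{H^{2m+4}(Q_j)}^{1/2}.
\]
Proposition \ref{H1decay} and \eqref{Hm} now yield \eqref{decay} with $\sigma_\Phi=\gamma_\Phi/2$. \qed

\begin{remark}
In the outlets $\na p-\Delta U=\Delta(u-U)-u\cdot\na u$ and $U\cdot\na U=0$. So $\na p$ tends to the
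constant Poiseuille pressure gradient $\Delta U$, with all derivatives, at the rate in \eqref{decay}.
\end{remark}

\end{document}
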